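\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Optimal preconditioner for symmetric $H(\div)$ problems]
{An Optimal Preconditioner for $H(\div)$ Problems with Symmetric Tensors in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric positive definite preconditioner is constructed for the form
$(\sigma,\tau)+\alpha(\div\sigma,\div\tau)$ on the Hu--Zhang spaces of symmetric
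tensors in any dimension. Its cost is proportional to the number of elements, and
the condition number of the preconditioned system is bounded independently of the
mesh and of $\alpha\in(0,\infty)$. Earlier results of this kind are restricted to
the plane. The mesh is only required to be shape regular, the domain is a Lipschitz
polytope of any topology, and the boundary conditions may be mixed. The main tool
is a right inverse of the discrete divergence which is stable in the $L^2$ norm of
the stress and can be applied in linear time. No finite element complex and no
fourth order auxiliary problem is needed. The construction covers a class of
operators which includes $\div\div$. It also yields an optimal preconditioner for
the Schur complement of mixed elasticity, and a conjugate gradient method, uniform
in the Lam\'e constant, all of whose iterates are in exact discrete equilibrium.
\end{abstract}
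\maketitle

\section{Introduction}
This paper is about preconditioners for the matrix
\begin{equation}\label{intro:A}
A_\alpha=M+\alpha B^TM_VB,\qquad \alpha>0,
\end{equation}
which represents $(\sigma,\tau)+\alpha(\div\sigma,\div\tau)$ on an
$H(\div)$-conforming finite element space $\Sigma_h$ of symmetric tensors, such as
those of \cite{AW,AAW,Hu,HZ}. Here $B$ is the matrix of $\div:\Sigma_h\to V_h$, and
$M$ and $M_V$ are the mass matrices of $\Sigma_h$ and of the displacement space
$V_h$. The matrix \eqref{intro:A} is the stress block in the operator
preconditioning of mixed elasticity \cite{MW}. It also arises in augmented
Lagrangian methods, where $\alpha$ is large, and in implicit time stepping, where
$\alpha$ is small. We call a symmetric positive definite (SPD) matrix $X_\alpha$ an
\emph{optimal} preconditioner if it can be applied in $O(N)$ operations on a mesh
with $N$ elements, and $\kappa(X_\alpha A_\alpha)$ is bounded independently of the
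mesh and of $\alpha$.

The difficulty is the large kernel of $B$. For vector fields it consists
essentially of curls, and this is the basis of the multigrid method of Arnold, Falk
and Winther \cite{AFW} and of the auxiliary space method of Hiptmair and Xu
\cite{HX}. For symmetric tensors in the plane the Airy operator takes the place of
the curl. Schwarz and multigrid preconditioners for the Arnold--Winther element
were obtained in this way in \cite{Wang,PW}. The most general result known to us is
the recent Hiptmair--Xu preconditioner of Cartmell, Gopalakrishnan and Pazner
\cite{CGP}. It is uniform in $h$ and $\alpha$ for many planar elements, on simply
connected polygons with quasi-uniform meshes and natural boundary conditions. It
uses an exact discrete elasticity complex and an $H^2$-conforming auxiliary
problem. In three dimensions the potential of a stress is itself a symmetric
tensor, the operator acting on it is of second order and has a large kernel, and
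conforming elements for it are very complicated. To our knowledge, no optimal
preconditioner for \eqref{intro:A} has been found in dimension three or higher.

Other solvers for mixed elasticity avoid \eqref{intro:A}. Chen, Hu and Huang
\cite{CHH} prove stability in mesh dependent norms and precondition the Schur
complement on quasi-uniform meshes. Gong, Wu and Xu \cite{GWX} treat the hybridized
system. For weakly symmetric stresses the rows are ordinary $H(\div)$ fields; see
\cite{LP} for a recent multigrid analysis.

We solve the problem in every dimension without describing the kernel. The
preconditioner is
\begin{equation}\label{intro:X}
X_\alpha=(I-RB)\,\Delta^{-1}(I-RB)^T+\alpha^{-1}R\,\Delta_V^{-1}R^T,
\end{equation}
where $\Delta$ and $\Delta_V$ are the diagonals of $M$ and $M_V$. For $\alpha\ge1$
the matrix $R$ is an exact right inverse of $B$, chosen so that the projection
$I-RB$ onto the kernel is bounded in $L^2$. For $\alpha<1$ it inverts $B$ only on
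length scales below $\sqrt\alpha$. An inner iteration for the Schur complement
could play the role of $R$, but the number of steps needed to make its residual
small enough grows like $\log(\sqrt\alpha/h)$. Our main work is to construct $R$
with $O(N)$ operations (Theorem~\ref{thm:R}). The optimality of \eqref{intro:X}
follows (Theorem~\ref{thm:main}). The mesh may be arbitrarily graded and need not
come from a hierarchy, the domain may have holes and cavities, and a traction
condition may be imposed on any part of the boundary. The same proof applies to
$H(\div\div)$-conforming elements.

The construction combines several known devices. A multilevel lifting of residuals
into $H(\div)$ was used on nested meshes by Pape\v z, R\"ude, Vohral\'ik and
Wohlmuth \cite{PRVW}, and the reduction of a mixed method to the divergence free
subspace appears in \cite{EW}. Auxiliary trees of cubes for shape regular meshes
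were used by Grasedyck, Wang and Xu \cite{GWX16}, who obtain a nearly optimal
method for scalar elliptic problems. Our upward and downward sweeps are organized
as in the fast multipole method \cite{GR}. We move moments along chains of cubes,
as in \cite{DRS}, integrate functions with vanishing moments, as for divergence
free wavelets \cite{Lem}, and use the almost orthogonality of vaguelettes
\cite{MC}. The results are asymptotic. We have not optimized the constants and we
report no computations.

Section~2 contains the assumptions and examples. The right inverse is built in
Section~3 and the preconditioner in Section~4. Section~5 treats the mixed
elasticity system. We write $a\lesssim b$ if $a\le Cb$, and $a\eqsim b$ if
$a\lesssim b\lesssim a$. The constant $C$, like those in $O(\cdot)$, may depend on
the domain, the partition of its boundary, the differential operator, the finite
element and the shape regularity. It does not depend otherwise on the mesh, nor on
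$\alpha$ or the Lam\'e constant $\lambda$.

\section{Finite Element Spaces}

\subsection{Setting and assumptions}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected polytope with Lipschitz
boundary, scaled so that $\overline\Omega\subset(0,1)^n$. Fix a coarse
triangulation of $\Omega$ and divide its closed boundary faces into two groups,
with unions $\Gamma_D$ and $\Gamma_N$. The set $\Gamma_N$ may be empty. We assume
$\Gamma_D\ne\emptyset$, and remove this assumption in Remark~\ref{rem:traction}.
Let $\mathcal T_h$ be a conforming shape regular simplicial mesh with $N$ elements
in which $\Gamma_D$ and $\Gamma_N$ are unions of faces, and let $h_K$ be the
diameter of $K\in\mathcal T_h$. The inner product and norm of $L^2(\Omega)$ are
$(\cdot,\cdot)$ and $\|\cdot\|$. On a set $K$ we write $\|\cdot\|_K$ for the $L^2$
norm and $|\cdot|_{i,K}$ for the $H^i$ seminorm.

Let $\mathbb X$ and $\mathbb Y$ be Euclidean spaces. Let $\D$ be a homogeneous
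differential operator of order $m\ge1$ with constant coefficients, from
$\mathbb X$-valued to $\mathbb Y$-valued fields, with formal adjoint $\D^*$. The
space $H_N(\D)$ consists of all $\sigma\in L^2(\Omega;\mathbb X)$ such that
$\D\sigma\in L^2(\Omega;\mathbb Y)$ and
\begin{equation}\label{eq:bc}
(\D\sigma,v)=(\sigma,\D^*v)\qquad\forall\,v\in C_c^\infty(\R^n\setminus\Gamma_D;\mathbb Y).
\end{equation}
In the main example $\D=\div$, $\mathbb X$ is the space $\mathbb S$ of symmetric
matrices, $\mathbb Y=\R^n$, and \eqref{eq:bc} says that $\sigma\nu=0$ on
$\Gamma_N$. We make three assumptions.

\begin{enumerate}[(H1)]
\item For some $s>m$ there are homogeneous operators $L_1,\dots,L_n$ of order
$s-m$ with constant coefficients such that $\D L_lv=\partial_l^sv$ for all
$\mathbb Y$-valued $v$.
\item The spaces $\Sigma_h\subset H_N(\D)$ and $V_h\subset L^2(\Omega;\mathbb Y)$
consist of piecewise polynomials of degree at most $k$, and
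$\D\Sigma_h\subset V_h$. They have bases of functions supported on $O(1)$ elements,
for which the mass matrices are spectrally equivalent to their diagonals and the
matrix of $\D$ has $O(N)$ nonzero entries.
\item There is a uniformly bounded linear map $Q_h:L^2(\Omega;\mathbb Y)\to V_h$
such that $Q_hg=f$ whenever $f\in V_h$ and $g-f$ is orthogonal to all piecewise
polynomials of degree $k$. There are an integer $t\ge m$ and a linear map $\Pi_h$
into $\Sigma_h$, defined on the fields $\tau\in C^t(\overline\Omega;\mathbb X)$
that vanish near $\Gamma_N$, such that
\begin{equation}\label{eq:fortin}
\D\Pi_h\tau=Q_h\D\tau,\qquad
\|\Pi_h\tau\|^2\lesssim\sum_{K\in\mathcal T_h}\sum_{i=0}^th_K^{2i}|\tau|_{i,K}^2 .
\end{equation}
The map $\Pi_h$ is local: it costs $O(N)$ operations if every element is covered
by $O(1)$ cubes, on each of whose intersections with the element $\tau$ is a given
polynomial of bounded degree.
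\end{enumerate}
Replacing $L_l$ by $\partial_lL_l$ shows that (H1) persists when $s$ is increased.
Operators of this type were studied by Smith \cite{Smith}. By (H2) and the inverse
inequality,
\begin{equation}\label{eq:inverse}
h_K^m\|\D\sigma\|_K\lesssim\|\sigma\|_K\qquad\forall\,\sigma\in\Sigma_h .
\end{equation}

\subsection{Examples}
Let $k\ge n+1$. The Hu--Zhang space \cite{Hu,HZ} is the sum of the continuous
piecewise polynomial symmetric tensors of degree $k$ and the element bubble spaces
\[
\mathbb B_K=\{\tau\in P_k(K;\mathbb S):\tau\nu=0\text{ on }\partial K\}
=\sum_{i<j}\lambda_i\lambda_jP_{k-2}(K)\,t_{ij}t_{ij}^T .
\]
Here $\lambda_i$ are the barycentric coordinates and $t_{ij}$ the unit edge
tangents of $K$. We take for $\Sigma_h$ the subspace with $\tau\nu=0$ on
$\Gamma_N$, and for $V_h$ the discontinuous vector fields of degree $k-1$. We shall
use the following result of Chen, Hu and Huang \cite[Section~3.1]{CHH}: the
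operator $E_Ke=\sum_{i<j}\lambda_i\lambda_j(t_{ij}^Te\,t_{ij})\,t_{ij}t_{ij}^T$
maps $P_{k-2}(K;\mathbb S)$ into $\mathbb B_K$, and
\begin{equation}\label{eq:EK}
\|E_Ke\|_K^2\eqsim(E_Ke,e)_K\eqsim\|e\|_K^2 .
\end{equation}

\begin{lemma}\label{lem:HZ}
For every $n\ge2$ and $k\ge n+1$, the Hu--Zhang spaces satisfy {\rm(H1)--(H3)}
with $m=t=1$ and with $Q_h$ the $L^2$ projection.
\end{lemma}
\begin{proof}
Let $e_l$ be the coordinate vectors. Then (H1) holds with $s=2$ and
\[
L_lv=(\partial_lv)e_l^T+e_l(\partial_lv)^T-(\div v)\,e_le_l^T .
\]
In the Bernstein representation, the continuity conditions and the traction
condition couple only coefficients at the same domain point. Choosing an
$L^2$-orthonormal basis at each domain point gives (H2).

For a face $F$, let $b_F$ be the product of the hat functions of its vertices.
Define $S_F\in P_1(F;\mathbb S)$ by $\int_Fb_FS_Fw=\int_F\tau w$ for all
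$w\in P_1(F)$, and extend it by means of the same hat functions. Then
$\tau_1=\sum_Fb_FS_F$ is continuous, has degree $n+1$ and vanishes on $\Gamma_N$,
so $\tau_1\in\Sigma_h$. The trace and inverse inequalities give
\[
\|\tau_1\|_K+h_K|\tau_1|_{1,K}\lesssim\|\tau\|_K+h_K|\tau|_{1,K}.
\]
By Green's formula, $g=Q_h\div(\tau-\tau_1)$ is orthogonal to the rigid motions on
each $K$. Let $\varepsilon$ be the symmetric gradient. By \eqref{eq:EK} there is
$w\in P_{k-1}(K;\R^n)$, unique up to a rigid motion, with
\[
(E_K\varepsilon(w),\varepsilon(v))_K=-(g,v)_K\qquad\forall\,v\in P_{k-1}(K;\R^n).
\]
Put $\tau_2|_K=E_K\varepsilon(w)$. Then $\div\tau_2=g$, and \eqref{eq:EK} and
Korn's inequality on $K$ give $\|\tau_2\|_K\lesssim h_K\|g\|_K$. Hence
$\Pi_h\tau=\tau_1+\tau_2$ satisfies \eqref{eq:fortin}. It is computed from $O(1)$
moments of $\tau$ on each element and face.
\end{proof}

\begin{remark}\label{rem:examples}
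Assumption (H3) asks only for a commuting interpolation of smooth fields. Such
interpolations are collected in \cite[Theorem~2.1]{CGP} for the planar elements
treated there; for composite elements one takes $\mathcal T_h$ to be the split
mesh.

For $\D=\div\div$ on $\mathbb S$, (H1) holds with $s=3$ and
$L_lv=(\partial_lv)e_le_l^T$. Let $n\le3$, $k\ge3$ and $\Gamma_N=\emptyset$, and
take the $H(\div\div)$-conforming $P_k$ element of Chen and Huang \cite{CH}, with
$V_h$ discontinuous of degree $k-2$. Its degrees of freedom include the vertex
values, the moments of the normal-normal components up to degree $k-2$ on edges and
(for $n=3$) up to degree $k-3$ on faces, the moments of
$\nu^T\div\tau+\div_F(\tau\nu)$ up to degree $k-1$ on the $(n-1)$-dimensional faces
$F$, and the interior moments against $\nabla^2P_{k-2}$. These contain all terms of
Green's formula for $(\div\div\tau,v)_K$ with $v\in P_{k-2}(K)$. The canonical
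interpolation therefore commutes with the $L^2$ projection. Scaling and the
embedding $H^3\subset C^1$ give (H2) and (H3) with $t=3$.
\end{remark}

\subsection{Properties of shape regular meshes}
We use three standard properties of a connected Lipschitz domain; see, for example,
\cite{JK}. Let $0<\ell\le1$.
\begin{enumerate}[(L1)]
\item Any $x,y\in\Omega$ are joined in $\Omega$ by a path of length $\lesssim|x-y|$.
\item For $x\in\overline\Omega$, the set $\Omega\cap B(x,\ell)$ contains a ball of
radius $\gtrsim\ell$.
\item Two points of $\Omega$ at distance $\lesssim\ell$ from each other and
$\gtrsim\ell$ from $\partial\Omega$ are joined by a path of length $\lesssim\ell$
that stays at distance $\gtrsim\ell$ from $\partial\Omega$.
\end{enumerate}
Put $\ell_j=2^{-j}$. A \emph{cube of level} $j\ge0$ is a closed cube
$\ell_j(a+[0,1]^n)$ with $a\in\mathbb Z^n$.

\begin{lemma}\label{lem:mesh}
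{\rm(a)} For $K,K'\in\mathcal T_h$ we have $h_K\lesssim h_{K'}+\dist(K,K')$.

{\rm(b)} Fix $C_0$. Call a cube $q$ of level $j$ relevant if
$h_K+\dist(q,K)\le C_0\ell_j$ for some $K\in\mathcal T_h$. The total number of
relevant cubes of all levels is $O(N)$.
\end{lemma}
\begin{proof}
(a) If $K$ and $K'$ touch, then $h_K\eqsim h_{K'}$. Otherwise, the sum of the hat
functions of the vertices of $K$ equals $1$ on $K$ and $0$ on $K'$, and its
gradient is $O(h_K^{-1})$. Hence $h_K\lesssim\dist(K,K')$ by (L1).

(b) For a relevant cube of level $j$ choose a point $x$ of the corresponding
element. By (L2) and (a), the set $\Omega\cap B(x,\ell_j)$ has measure
$\gtrsim\ell_j^n$ and is covered by elements with $h_K\lesssim\ell_j$. For fixed
$j$ these sets have bounded overlap. So the number of relevant cubes is at most a
constant times
\[
\sum_{j\ge0}\ell_j^{-n}\sum_{K:\,h_K\lesssim\ell_j}|K|
\lesssim\sum_K|K|\,h_K^{-n}\lesssim N. \qedhere
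\]
\end{proof}

\section{A Multilevel Right Inverse}
We replace $f\in V_h$ by a smooth function with the same moments on every element,
and write that function as a telescoping sum over the levels. Each term of the sum
is a combination of local functions with vanishing moments, which can be lifted
explicitly. The sum of the liftings is then interpolated by $\Pi_h$.

\subsection{B-splines and dual functions}
Fix $p=\max\{k,\,m+1,\,s-1\}$, so that (H1) may be used with $s=p+1$. Let
$\mathbb Q_p$ be the space of polynomials of degree at most $p$ in each variable.
For $j\ge0$ and $a\in\mathbb Z^n$, let $\varphi_{j,a}$ be the tensor product
cardinal B-spline of degree $p$ with support $S_{j,a}=\ell_j(a+[0,p+1]^n)$. We
recall the following facts \cite{deBoor}. The function $\varphi_{j,a}$ is of class
$C^{p-1}$, it belongs to $\mathbb Q_p$ on each cube of level $j$, and
$|\nabla^i\varphi_{j,a}|\lesssim\ell_j^{-i}$ almost everywhere for $i\le p$. There
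is a finitely supported mask $w$ with
\begin{equation}\label{eq:refine}
\varphi_{j-1,b}=\sum_aw_{a-2b}\,\varphi_{j,a}.
\end{equation}
If $w_{a-2b}\ne0$, we call $(j-1,b)$ a \emph{parent} of $(j,a)$; in this case
$S_{j,a}\subset S_{j-1,b}$. Every $P\in\mathbb Q_p$ has a unique expansion
$P=\sum_a\theta_{j,a}(P)\varphi_{j,a}$. By \eqref{eq:refine} the functionals
$\theta_{j,a}$ satisfy
\begin{equation}\label{eq:dualrefine}
\theta_{j,a}=\sum_bw_{a-2b}\,\theta_{j-1,b}.
\end{equation}

From now on we consider only indices with $S_{j,a}\cap\overline\Omega\ne\emptyset$.
Such an index is \emph{free} if $S_{j,a}\cap\Gamma_D=\emptyset$, and \emph{fixed}
otherwise. The parents of a fixed index are fixed. All indices of level $0$ are
fixed, because their supports contain $[0,1]^n$.

\begin{lemma}\label{lem:cubes}
There are an integer $j_0=O(1)$ and cubes $q_{j,a}$ of level $j+j_0$ with the
following properties.
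\begin{enumerate}[\rm(i)]
\item $\dist(q_{j,a},S_{j,a})\lesssim\ell_j$, and $q_{j,a}\subset S_{j,a}$ if
$S_{j,a}\subset\Omega$.
\item $q_{j,a}\subset\Omega$ if $(j,a)$ is free, and
$q_{j,a}\cap\overline\Omega=\emptyset$ if $(j,a)$ is fixed.
\item If $(j-1,b)$ is a parent of $(j,a)$, then $q_{j,a}$ is joined to a subcube of
$q_{j-1,b}$ by a chain of $O(1)$ cubes of level $j+j_0$. These cubes do not meet
$\Gamma_N$, and consecutive ones share a face.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose points $x_{j,a}$ at distance $\lesssim\ell_j$ from $S_{j,a}$ and
$\gtrsim\ell_j$ from $\partial\Omega$. For a free index take $x_{j,a}\in\Omega$ by
(L2), and take the center of $S_{j,a}$ if $S_{j,a}\subset\Omega$.

For a fixed index let $x\in S_{j,a}\cap F$, where $F\subset\Gamma_D$ is a face of
the coarse triangulation, with barycenter $x_F$. Put $y=x+\ell_j(x_F-x)$. The
minimum of the coarse hat functions of the vertices of $F$ is Lipschitz on
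$\overline\Omega$, vanishes on all other boundary faces and on the relative
boundary of $F$, and is at least $\ell_j/n$ at $y$. Hence a ball with center $y$
and radius $\eqsim\ell_j$ misses $\Gamma_N$, and is cut by $F$ into one half in
$\Omega$ and one half outside $\overline\Omega$. Let $x_{j,a}$ be the midpoint of
the outer radius normal to $F$. The segment from $x_{j,a}$ to its mirror image in
$F$ stays at distance $\gtrsim\ell_j$ from $\Gamma_N$, and the mirror image lies in
$\Omega$ at distance $\gtrsim\ell_j$ from $\partial\Omega$.

Using these segments and (L3), we join $x_{j,a}$ to the point $x_{j-1,b}$ of any
parent by a path of length $\lesssim\ell_j$ at distance $\gtrsim\ell_j$ from
$\Gamma_N$. None of the constants so far involves $j_0$. Let $q_{j,a}$ be a cube of
level $j+j_0$ containing $x_{j,a}$. For $j_0$ large enough, (i) and (ii) hold, and
the $O(1)$ cubes of level $j+j_0$ that meet the path miss $\Gamma_N$. They are
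connected through faces, because this is true of the cubes containing any one
point. This gives (iii).
\end{proof}

Put $r=p+t+2$. For a cube $q$ with local coordinates $\xi\in[0,1]^n$, let
$\omega_q=\prod_l(\xi_l(1-\xi_l))^r$, extended by zero. For a linear functional
$\theta$ on $\mathbb Q_p$ let $\beta_q[\theta]$ be the unique function in
$\omega_q\mathbb Q_p$ with $\int\beta_q[\theta]P=\theta(P)$ for all
$P\in\mathbb Q_p$. It belongs to $C^{r-1}(\R^n)$. Define
\begin{equation}\label{eq:psi}
\psi_{j,a}=\beta_{q_{j,a}}[\theta_{j,a}],\qquad
g_{j,a}=\psi_{j,a}-\sum_bw_{a-2b}\,\psi_{j-1,b}\quad(j\ge1).
\end{equation}
By scaling, $|\psi_{j,a}|\lesssim\ell_j^{-n}$. For a fixed index, both $\psi_{j,a}$
and $g_{j,a}$ vanish on $\Omega$.

\subsection{Local liftings}

\begin{lemma}\label{lem:box}
Let $G$ be a box which is a union of cubes of one level. Let
$g\in C^{r-1-m}(\R^n;\mathbb Y)$ be supported in $G$, be a polynomial on each of
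these cubes, and satisfy $\int gP=0$ for all $P\in\mathbb Q_p$. Then there is
$\tau\in C^t(\R^n;\mathbb X)$, depending linearly on $g$, supported in $G$ and
polynomial on each cube, such that $\D\tau=g$ and $\int\tau=0$.
\end{lemma}
\begin{proof}
Choose one of the cubes of $G$. Let $\pi_l$ act in the variable $x_l$ only, and
replace a function by the one-dimensional analogue of $\beta_q[\cdot]$, on the
$l$-th side of this cube, with the same moments up to degree $p$. The moment
condition gives $\pi_1\cdots\pi_ng=0$, so
\[
g=\sum_{l=1}^n(I-\pi_l)\pi_1\cdots\pi_{l-1}g .
\]
The $l$-th term has vanishing moments up to degree $p$ on every line parallel to
$e_l$. Its $(p+1)$-fold primitive $G_l$ in $x_l$, taken from $-\infty$, is
therefore supported in $G$. It is piecewise polynomial and of class $C^{r-1-m}$.
Put $\tau=\sum_lL_lG_l$. Then $\D\tau=\sum_l\partial_l^{p+1}G_l=g$. Since $L_l$ is
homogeneous of order $p+1-m>0$, the field $\tau$ has mean zero and is of class
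$C^{r-p-2}=C^t$.
\end{proof}

\begin{lemma}\label{lem:lift}
For every free index $(j,a)$ with $j\ge1$ there is a linear map
$y\mapsto\tau_{j,a}y$ from $\mathbb Y$ to $C^t(\R^n;\mathbb X)$ such that
\begin{equation}\label{eq:lift}
\D(\tau_{j,a}y)=g_{j,a}y,\qquad\int_{\R^n}\tau_{j,a}y=0,\qquad
|\nabla^i\tau_{j,a}y|\lesssim\ell_j^{m-n-i}|y|\quad(i\le t).
\end{equation}
The field $\tau_{j,a}y$ is a polynomial of bounded degree on each cube of level
$j+j_0$. Its support misses $\Gamma_N$ and lies within distance $O(\ell_j)$ of
$S_{j,a}$.
\end{lemma}
\begin{proof}
By \eqref{eq:dualrefine},
\[
g_{j,a}=\sum_bw_{a-2b}\big(\beta_{q_{j,a}}[\theta_{j-1,b}]
-\beta_{q_{j-1,b}}[\theta_{j-1,b}]\big).
\]
Along the chain of Lemma~\ref{lem:cubes}(iii), each bracket telescopes into $O(1)$
differences $\beta_q[\theta]-\beta_{q'}[\theta]$. Here either $q$ and $q'$ are
neighbors in the chain, or $q$ is the last cube of the chain and $q'=q_{j-1,b}$. In
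both cases $q\cup q'$ is a box disjoint from $\Gamma_N$, and the difference is
orthogonal to $\mathbb Q_p$. Apply Lemma~\ref{lem:box} to each difference, multiplied by $y$, and add.
After the change of variables $x\mapsto2^jx-a$ there are only finitely many
configurations of cubes and functionals. The bounds follow by scaling.
\end{proof}

The next lemma is the usual almost orthogonality estimate \cite{MC}. We include the
short proof.

\begin{lemma}\label{lem:bessel}
Let $\eta_{j,a}$ be Lipschitz functions on $\R^n$ with mean zero, supported within
distance $O(\ell_j)$ of $S_{j,a}$, and with
$|\nabla\eta_{j,a}|\lesssim\ell_j^{-n/2-1}$. Then, for finitely supported
coefficients $d$ and for $\sigma\in L^2(\Omega)$,
\[
\Big\|\sum_{j,a}d_{j,a}\eta_{j,a}\Big\|^2\lesssim\sum_{j,a}|d_{j,a}|^2,\qquad
\sum_{j,a}|(\sigma,\eta_{j,a})|^2\lesssim\|\sigma\|^2 .
\]
\end{lemma}
\begin{proof}
Let $i\le j$. Since $\eta_{j,b}$ has mean zero and $L^1$ norm $O(\ell_j^{n/2})$,
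\[
\Big|\int_{\R^n}\eta_{i,a}\eta_{j,b}\Big|\lesssim2^{-(j-i)(n/2+1)}.
\]
The block $(i,j)$ of the Gram matrix has $O(2^{n(j-i)})$ nonzero entries for each
$a$ and $O(1)$ for each $b$. By Schur's test its norm is $O(2^{-(j-i)})$. Hence the
Gram matrix is bounded on square summable sequences. This proves the first
inequality, and the second is its dual.
\end{proof}

\subsection{Multilevel coefficients}
Every element $K$ contains a ball of radius $\gtrsim h_K$. So we can choose a level
$j(K)$ with $\ell_{j(K)}\eqsim h_K$, and a cube $q_K$ of this level, such that each
$S_{j(K),a}$ containing $q_K$ lies in the interior of $K$. For $j\le j(K)$ let
$\varphi_{j,a}^K\in\mathbb Q_p$ be the polynomial which equals $\varphi_{j,a}$ on
$q_K$. It is zero unless $q_K\subset S_{j,a}$. Its derivatives of order $i\le p$
are $O(\ell_j^{-i})$ on $K$, so Taylor's formula at the center of $q_K$ gives
\begin{equation}\label{eq:taylor}
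|\varphi_{j,a}^K|\lesssim1,\qquad
|\varphi_{j,a}^K-\varphi_{j,a}|\lesssim(h_K/\ell_j)^p\qquad\text{on }K .
\end{equation}
For $f\in V_h$ define the $\mathbb Y$-valued coefficients
\[
c_{j,a}(f)=\sum_{K:\,j(K)\ge j}\int_Kf\varphi_{j,a}^K,\qquad
d_{j,a}(f)=\sum_{K:\,j(K)=j}\int_Kf\varphi_{j,a}^K .
\]
They vanish unless $(j,a)$ is \emph{active}, which means that $q_K\subset S_{j,a}$
for some $K$ with $j(K)\ge j$. Restricting \eqref{eq:refine} to $q_K$, we obtain
\begin{equation}\label{eq:up}
c_{j-1,b}=d_{j-1,b}+\sum_aw_{a-2b}\,c_{j,a}.
\end{equation}
The size of the coefficients of level $j$ is measured by
\[
\gamma_j(f)^2=\ell_j^{2m-n}\sum_{a:\,(j,a)\text{ free}}|c_{j,a}(f)|^2 .
\]

\begin{lemma}\label{lem:coef}
For all $f\in V_h$, $\sigma\in\Sigma_h$ and $j\ge0$,
\begin{equation}\label{eq:coef}
\gamma_j(f)\lesssim\ell_j^m\|f\|,\qquad
\sum_{j\ge0}\gamma_j(\D\sigma)^2\lesssim\|\sigma\|^2 .
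\end{equation}
\end{lemma}
\begin{proof}
The elements with $j(K)\ge j$ that meet $S_{j,a}$ have total volume $O(\ell_j^n)$,
and each of them meets $O(1)$ supports of level $j$. The first inequality thus
follows from \eqref{eq:taylor} and the Cauchy--Schwarz inequality.

Now let $f=\D\sigma$. Write $c_{j,a}=\int_\Omega f\varphi_{j,a}+c'_{j,a}-c''_{j,a}$
with
\[
c'_{j,a}=\sum_{K:\,j(K)\ge j}\int_Kf(\varphi_{j,a}^K-\varphi_{j,a}),\qquad
c''_{j,a}=\sum_{K:\,j(K)<j}\int_Kf\varphi_{j,a}.
\]
For a free index, $\varphi_{j,a}$ is a $C^m$ function with compact support in
$\R^n\setminus\Gamma_D$. By \eqref{eq:bc} and mollification,
$(f,\varphi_{j,a}y)=(\sigma,\D^*(\varphi_{j,a}y))$ for $y\in\mathbb Y$. Since
$p\ge m+1$, the components of $\ell_j^{m-n/2}\D^*(\varphi_{j,a}y)$ satisfy the
hypotheses of Lemma~\ref{lem:bessel} when $|y|=1$. Hence
\[
\sum_{(j,a)\text{ free}}\ell_j^{2m-n}\Big|\int_\Omega f\varphi_{j,a}\Big|^2
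\lesssim\|\sigma\|^2 .
\]
For the other two terms, \eqref{eq:taylor} and the bounded overlap of the supports
give
\[
\ell_j^{-n}\sum_a\big(|c'_{j,a}|^2+|c''_{j,a}|^2\big)
\lesssim\sum_{K:\,j(K)\ge j}(h_K/\ell_j)^{2p}\|f\|_K^2+\sum_{K:\,j(K)<j}\|f\|_K^2 .
\]
Multiply by $\ell_j^{2m}$ and sum over $j$. As $p>m>0$, for each $K$ both sums over
$j$ are geometric and are dominated by the terms with $\ell_j\eqsim h_K$. The
result is $\lesssim\sum_Kh_K^{2m}\|f\|_K^2$, which is $\lesssim\|\sigma\|^2$ by
\eqref{eq:inverse}.
\end{proof}

\subsection{Stability and complexity}
For an integer $J\ge0$ and $f\in V_h$, define
\begin{equation}\label{eq:defR}
U_j=\sum_{a:\,(j,a)\text{ free}}\tau_{j,a}c_{j,a}(f),\qquad
R_Jf=\Pi_h\sum_{j>J}U_j .
\end{equation}
The sums are finite and the fields $U_j$ vanish near $\Gamma_N$. So
$R_J:V_h\to\Sigma_h$ is a well defined linear map. We first compute its residual.

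\begin{lemma}\label{lem:residual}
For all $f\in V_h$ we have $\D R_0f=f$, and for all $J\ge0$,
\begin{equation}\label{eq:residual}
\|f-\D R_Jf\|^2\lesssim\ell_J^{-2m}\gamma_J(f)^2+\sum_{K:\,j(K)<J}\|f\|_K^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $K\in\mathcal T_h$ and $j=j(K)$ put
$f_K=\sum_a\big(\int_Kf\varphi_{j,a}^K\big)\psi_{j,a}$. By the choice of $q_K$ and
Lemma~\ref{lem:cubes}(i), $f_K$ is supported in $K$. By \eqref{eq:taylor},
$\|f_K\|\lesssim\|f\|_K$. For $P\in\mathbb Q_p$, the identity
$\sum_a\theta_{j,a}(P)\varphi_{j,a}^K=P$ holds on $q_K$, and hence everywhere. Thus
$\int f_KP=\int_KfP$. Since $p\ge k$, assumption (H3) gives
\begin{equation}\label{eq:moments}
Q_h\sum_Kf_K=f .
\end{equation}

Put $F_j=\sum_ac_{j,a}\psi_{j,a}$. The functions $g_{j,a}$ with fixed index vanish
on $\Omega$. So \eqref{eq:lift}, \eqref{eq:psi} and \eqref{eq:up} give, on
$\Omega$,
\[
\D U_j=\sum_ac_{j,a}g_{j,a}
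=F_j-\sum_b(c_{j-1,b}-d_{j-1,b})\psi_{j-1,b}
=F_j-F_{j-1}+\sum_{K:\,j(K)=j-1}f_K .
\]
We sum over $j>J$, noting that $F_j=0$ for large $j$. With \eqref{eq:fortin} and
\eqref{eq:moments} we obtain
\begin{equation}\label{eq:identity}
f-\D R_Jf=Q_h\Big(F_J+\sum_{K:\,j(K)<J}f_K\Big).
\end{equation}
Only free indices contribute to $F_J$ on $\Omega$, and the supports of the
$\psi_{J,a}$ have bounded overlap. Hence $\|F_J\|\lesssim\ell_J^{-m}\gamma_J(f)$,
and \eqref{eq:residual} follows. For $J=0$ there are no free indices and the sum
over $K$ is empty, so the residual is zero.
\end{proof}

\begin{lemma}\label{lem:synthesis}
For all $f\in V_h$ and $J\ge0$, we have $\|R_Jf\|^2\lesssim\sum_{j>J}\gamma_j(f)^2$.
\end{lemma}
\begin{proof}
We estimate the right-hand side of \eqref{eq:fortin} for $U=\sum_{j>J}U_j$. By
\eqref{eq:lift}, Lemma~\ref{lem:bessel} applies to the components of
$\ell_j^{n/2-m}\tau_{j,a}$, and gives $\|U\|^2\lesssim\sum_{j>J}\gamma_j^2$.

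If $U_j$ does not vanish on $K$, then $K$ lies within distance $O(\ell_j)$ of the
support of an active index of level $j$. It then lies within distance $O(\ell_j)$
of an element $K'$ with $h_{K'}\lesssim\ell_j$. Lemma~\ref{lem:mesh}(a) shows that
\begin{equation}\label{eq:nofine}
U_j|_K\ne0\quad\Longrightarrow\quad h_K\lesssim\ell_j .
\end{equation}
For $1\le i\le t$ the Cauchy--Schwarz inequality therefore gives
\[
h_K^{2i}|U|_{i,K}^2
\le\Big(\sum_{j:\,\ell_j\gtrsim h_K}(h_K/\ell_j)^{2i}\Big)
\sum_{j>J}\ell_j^{2i}|U_j|_{i,K}^2
\lesssim\sum_{j>J}\ell_j^{2i}|U_j|_{i,K}^2 .
\]
Finally, $\ell_j^i|U_j|_{i,\Omega}\lesssim\gamma_j$ by \eqref{eq:lift} and bounded
overlap. Summing over $K$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cost}
The matrix of $R_J$ and its transpose can be applied with $O(N)$ arithmetic
operations and $O(N)$ storage, uniformly in $J$.
\end{lemma}
\begin{proof}
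By Lemma~\ref{lem:mesh}(b) there are $O(N)$ active indices, and parents of active
indices are active. Each element contributes to $O(1)$ of the $d_{j,a}$. All
$c_{j,a}$ are then obtained from \eqref{eq:up} in one sweep from fine to coarse
levels.

By the argument for \eqref{eq:nofine}, there is $j_1=O(1)$ such that every active
$\tau_{j,a}$ with $j>j(K)+j_1$ vanishes on $K$. Let $\mathcal C_K$ be the set of the
$O(1)$ cubes of level $j(K)+j_1+j_0$ that meet the interior of $K$. Let
$\mathcal C$ consist of all cubes, of any level, that contain a cube of some
$\mathcal C_K$. By Lemma~\ref{lem:mesh}(b), $\mathcal C$ has $O(N)$ members.

Store one polynomial for each $q\in\mathcal C$, in the local coordinates of $q$.
For each active free index with $j>J$, add the $O(1)$ polynomial pieces of
$\tau_{j,a}c_{j,a}$ to the corresponding cubes of level $j+j_0$, if these belong to
$\mathcal C$. In one sweep from coarse to fine levels, add the polynomial of each
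cube to those of its subcubes of the next level in $\mathcal C$. For
$q\in\mathcal C_K$ the resulting polynomial equals $\sum_{j>J}U_j$ on $q\cap K$.
By (H3), $\Pi_h$ now costs $O(N)$ operations.

The whole computation consists of $O(N)$ additions and multiplications by
precomputed numbers. Running it in reverse applies the transpose.
\end{proof}

\begin{remark}
The active indices and the set $\mathcal C$ are found by passing from each element
to coarser levels until an entry is met that is already stored. The choices in
Lemma~\ref{lem:cubes} involve only the fixed polytope and take $O(1)$ operations
per index. The setup therefore needs $O(N)$ arithmetic operations and $O(N)$ table
look-ups.
\end{remark}

We collect the properties of $R_J$.

\begin{theorem}\label{thm:R}
Assume {\rm(H1)--(H3)}. The operators $R_J:V_h\to\Sigma_h$ and their transposes can
be applied in $O(N)$ operations, and $\D R_0=I$. For all $J\ge0$,
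$\sigma\in\Sigma_h$ and $f\in V_h$,
\begin{align}
\|R_J\D\sigma\|+\ell_J^m\|(I-\D R_J)\D\sigma\|&\lesssim\|\sigma\|,\label{eq:R1}\\
\ell_J^{-m}\|R_Jf\|+\|(I-\D R_J)f\|&\lesssim\|f\|.\label{eq:R2}
\end{align}
\end{theorem}
\begin{proof}
The cost is given by Lemma~\ref{lem:cost}, and $\D R_0=I$ by
Lemma~\ref{lem:residual}. For \eqref{eq:R2}, insert the first inequality of
\eqref{eq:coef} into Lemma~\ref{lem:synthesis} and \eqref{eq:residual}. For
\eqref{eq:R1}, insert the second one. The remaining term is controlled by
\eqref{eq:inverse}, because $\ell_J\lesssim h_K$ when $j(K)<J$.
\end{proof}

\section{Auxiliary Space Preconditioner}

\subsection{Framework}
Let $B$ be the matrix of $\D:\Sigma_h\to V_h$, and define $A_\alpha$ by
\eqref{intro:A}. It represents the norm
$\|\sigma\|_\alpha^2=\|\sigma\|^2+\alpha\|\D\sigma\|^2$. We identify finite element
functions with their coefficient vectors, and operators with their matrices.

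We use the identity behind the fictitious space lemma of Nepomnyaschikh \cite{Nep}
and the auxiliary space method of Xu \cite{Xu}. If $W$ is SPD and $T$ has full row
rank, then
\begin{equation}\label{eq:fict}
x^T(TW^{-1}T^T)^{-1}x=\min\{y^TWy:\ Ty=x\}.
\end{equation}
Our auxiliary space is $\Sigma_h\times V_h$ with a weighted $L^2$ norm, so that the
auxiliary problem is solved by a diagonal scaling.

\begin{lemma}\label{lem:frame}
Let $R:V_h\to\Sigma_h$ be linear and assume that, for all $\tau\in\Sigma_h$ and
$f\in V_h$,
\begin{equation}\label{eq:frame}
\|\tau-R\D\tau\|_\alpha\lesssim\|\tau\|,\qquad\|Rf\|_\alpha\lesssim\sqrt\alpha\,\|f\|.
\end{equation}
Then the matrix $X_\alpha$ in \eqref{intro:X} is SPD and
$\sigma^TX_\alpha^{-1}\sigma\eqsim\|\sigma\|_\alpha^2$ for all $\sigma\in\Sigma_h$.
\end{lemma}
\begin{proof}
Put $T(\tau,f)=\tau-R\D\tau+Rf$. Then $T(\sigma,\D\sigma)=\sigma$, so $T$ is onto.
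We have $X_\alpha=TW^{-1}T^T$ with $W=\operatorname{diag}(\Delta,\alpha\Delta_V)$.
By \eqref{eq:fict} and (H2),
\[
\sigma^TX_\alpha^{-1}\sigma\eqsim
\min\{\|\tau\|^2+\alpha\|f\|^2:\ T(\tau,f)=\sigma\}.
\]
The choice $(\tau,f)=(\sigma,\D\sigma)$ shows that the minimum is at most
$\|\sigma\|_\alpha^2$. By \eqref{eq:frame}, every admissible pair satisfies
$\|\sigma\|_\alpha\lesssim\|\tau\|+\sqrt\alpha\|f\|$.
\end{proof}

\subsection{Construction}
If $\alpha\ge1$, let $J=0$. Otherwise let $J\ge0$ be the integer with
$\ell_{J+1}^{2m}<\alpha\le\ell_J^{2m}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}, and define $X_\alpha$ by \eqref{intro:X} with $R=R_J$. Then
$X_\alpha$ is SPD, can be applied in $O(N)$ operations, and satisfies
\[
\kappa(X_\alpha A_\alpha)\lesssim1
\]
for all shape regular meshes and all $\alpha\in(0,\infty)$. In particular, this
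holds for the Hu--Zhang spaces of degree $k\ge n+1$ in every dimension $n\ge2$.
\end{theorem}
\begin{proof}
We verify \eqref{eq:frame}. Note that
$\D(\tau-R_J\D\tau)=(I-\D R_J)\D\tau$. This term vanishes if $J=0$. If $J>0$, then
$\sqrt\alpha\le\ell_J^m$. In both cases \eqref{eq:R1} gives the first inequality of
\eqref{eq:frame}. Since $\ell_J^m\lesssim\sqrt\alpha$ for all $\alpha$, the second
one follows from \eqref{eq:R2}. Lemma~\ref{lem:frame} gives the bound on the
condition number, Theorem~\ref{thm:R} gives the cost, and Lemma~\ref{lem:HZ} gives
the last statement.
\end{proof}

\begin{remark}\label{rem:traction}
Theorem~\ref{thm:main} also holds when $\Gamma_D=\emptyset$. All indices are then
free. We take all cubes $q_{0,a}$ equal to one cube $q\subset\Omega$. The only
change in Section~3 is that the right-hand side of \eqref{eq:identity} for $J=0$
becomes $Q_hF_0$, where $F_0=\beta_q[\theta_f]$ and $\theta_f(P)=\int_\Omega fP$.
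We lift this term as follows.

If $P\in\mathbb Q_p\otimes\mathbb Y$ is orthogonal to
$\D(\omega_q\mathbb Q_p\otimes\mathbb X)$, then testing with
$\D(\omega_q\D^*P)$ gives $\D^*P=0$. By \eqref{eq:bc}, every $f\in\D\Sigma_h$ is
orthogonal to such $P$. So for these $f$ there is a field in
$\omega_q\mathbb Q_p\otimes\mathbb X$ whose image under $\D$ has the same moments
as $F_0$. Lemma~\ref{lem:box} corrects it to a field $\tau_f$, supported in $q$,
with $\D\tau_f=F_0$. We choose $\tau_f$ to depend linearly on $\theta_f$, and
extend this fixed finite dimensional map linearly to all $\theta_f$.

Now add $\Pi_h\tau_f$ to $R_0f$. The $C^t$ norm of $\tau_f$ is
$\lesssim\gamma_0(f)$, so \eqref{eq:R1} and \eqref{eq:R2} are preserved, and so is
the cost. Moreover $\D R_0f=f$ for $f\in\D\Sigma_h$. This is all that the proof of
Theorem~\ref{thm:main} uses.
\end{remark}

We return to the case $\Gamma_D\ne\emptyset$. The operator $R_0$ also
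preconditions the Schur complement.

\begin{corollary}\label{cor:schur}
Assume {\rm(H1)--(H3)}. Then $R_0^T\Delta R_0$ is spectrally equivalent to
$(BM^{-1}B^T)^{-1}$ and can be applied in $O(N)$ operations.
\end{corollary}
\begin{proof}
By \eqref{eq:fict}, $f^T(BM^{-1}B^T)^{-1}f=\min\{\|\sigma\|^2:\D\sigma=f\}$. The
minimum is at most $\|R_0f\|^2$, because $\D R_0f=f$. It is
$\gtrsim\|R_0f\|^2$ by \eqref{eq:R1}.
\end{proof}

For the Hu--Zhang spaces with $\Gamma_N=\emptyset$, the Schur complement represents
the mesh dependent $H^1$ norm of the displacement, and an auxiliary space
preconditioner for it was given in \cite{CHH} on quasi-uniform meshes.
Corollary~\ref{cor:schur} needs neither quasi-uniformity nor a solver for an
auxiliary elliptic problem.

\section{Linear Elasticity in Mixed Form}
Let $\Sigma_h$ and $V_h$ be the Hu--Zhang spaces, with $\Gamma_D\ne\emptyset$. Fix
$\mu>0$, let $\lambda\ge0$, and put
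\[
a(\sigma,\tau)=\frac1{2\mu}(\dev\sigma,\dev\tau)
+\frac1{n(n\lambda+2\mu)}(\tr\sigma,\tr\tau),\qquad\|\sigma\|_a^2=a(\sigma,\sigma).
\]
Here $\dev\sigma=\sigma-n^{-1}(\tr\sigma)\delta$, and $\delta$ is the identity
tensor. The mixed method seeks $(\sigma_h,u_h)\in\Sigma_h\times V_h$ with
\begin{equation}\label{eq:mixed}
a(\sigma_h,\tau)+(\div\tau,u_h)=0\quad\forall\,\tau\in\Sigma_h,\qquad
\div\sigma_h=-Q_hf .
\end{equation}
The matrix $X_1$ supplies the stress block of the block diagonal preconditioner for
\eqref{eq:mixed} in the norm of $H(\div)\times L^2$. The exact right inverse also
allows us to eliminate the constraint.

Let $Z_h=\{\tau\in\Sigma_h:\div\tau=0\}$. Then $\sigma_h$ minimizes $\|\cdot\|_a$
over $\sigma^0+Z_h$, where $\sigma^0=-R_0Q_hf$. Put $P_0=I-R_0B$ and
\[
Y=\begin{cases}
P_0\Delta^{-1}P_0^T,&\Gamma_N\ne\emptyset,\\[2pt]
P_0\Delta^{-1}P_0^T+\|\delta\|_a^{-2}\,\delta\delta^T,&\Gamma_N=\emptyset,
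\end{cases}
\]
where in the second line $\delta$ stands for the coefficient vector of the constant
field $\delta\in Z_h$. Let $\sigma^i$ be the iterates of the conjugate gradient
method for this minimization problem, with preconditioner $Y$ and initial value
$\sigma^0$. Define $u^i\in V_h$ by $(u^i,v)=-a(\sigma^i,R_0v)$ for all $v\in V_h$.

\begin{theorem}
Each step of the iteration, and the computation of $u^i$, costs $O(N)$ operations.
Every iterate satisfies $\div\sigma^i=-Q_hf$. There is $\varrho<1$, independent of
the mesh and of $\lambda$, such that
\[
\|\sigma_h-\sigma^i\|_a\le2\varrho^i\|\sigma_h-\sigma^0\|_a,\qquad
\|u_h-u^i\|\lesssim\|\sigma_h-\sigma^i\|_a .
\]
\end{theorem}
\begin{proof}
The cost follows from Theorem~\ref{thm:R}. Since $P_0$ is a projection onto $Z_h$,
the range of $Y$ is $Z_h$. Hence the iterates stay in $\sigma^0+Z_h$, and $Y$
defines an SPD map from the dual of $Z_h$ to $Z_h$.

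We recall the standard coercivity argument on the kernel \cite[Section~9.1]{BBF}.
Let $\sigma\in Z_h$, with $\int_\Omega\tr\sigma=0$ if $\Gamma_N=\emptyset$. If
$\Gamma_N\ne\emptyset$, fix $v_*\in C_c^\infty(\R^n\setminus\Gamma_D;\R^n)$ with
$\int_\Omega\div v_*=1$; otherwise put $v_*=0$. The divergence maps
$H_0^1(\Omega;\R^n)$ onto the $L^2$ functions of mean zero. So there is
$v\in H_0^1(\Omega;\R^n)+\R v_*$ with $\div v=\tr\sigma$ and
$\|\nabla v\|\lesssim\|\tr\sigma\|$. By \eqref{eq:bc},
\[
0=(\sigma,\nabla v)=n^{-1}\|\tr\sigma\|^2+(\dev\sigma,\nabla v).
\]
Therefore $\|\sigma\|\lesssim\|\dev\sigma\|\lesssim\|\sigma\|_a$. The reverse
inequality $\|\tau\|_a\lesssim\|\tau\|$ holds for all $\tau$.

Let $\Gamma_N\ne\emptyset$. By \eqref{eq:fict} on $Z_h$, the quadratic form of the
inverse of $Y$ at $\sigma\in Z_h$ is equivalent to
$\min\{\|\tau\|^2:P_0\tau=\sigma\}$. The choice $\tau=\sigma$ and \eqref{eq:R1} show
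that this minimum is $\eqsim\|\sigma\|^2\eqsim\|\sigma\|_a^2$.

Let $\Gamma_N=\emptyset$. The quadratic form is now equivalent to
\[
\min\{\|\tau\|^2+c^2\|\delta\|_a^2:\ P_0\tau+c\delta=\sigma\}.
\]
This is $\gtrsim\|\sigma\|_a^2$ by \eqref{eq:R1}. For the upper bound write
$\sigma=\tau+c\delta$ with $\int_\Omega\tr\tau=0$. This splitting is
$a$-orthogonal, $P_0\tau=\tau$, and $\|\tau\|\lesssim\|\tau\|_a$.

In both cases the preconditioned form has bounded condition number on $Z_h$, and
the first estimate is the usual conjugate gradient bound. Finally, taking
$\tau=R_0v$ in \eqref{eq:mixed} gives
$(u_h-u^i,v)=-a(\sigma_h-\sigma^i,R_0v)$. The second estimate follows from
\eqref{eq:R2}.
\end{proof}

\begin{remark}
The constants in this paper depend on the domain and on the polynomial degree.
Assumption (H1) excludes operators with a compatibility condition on their range,
such as the curl and the incompatibility operator in three dimensions. We make no
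claim about them, nor about coefficients of high contrast.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAW} D.~N. Arnold, G.~Awanou, and R.~Winther.
Finite elements for symmetric tensors in three dimensions.
{\em Math. Comp.}, 77:1229--1251, 2008.

\bibitem{AFW} D.~N. Arnold, R.~S. Falk, and R.~Winther.
Preconditioning in $H(\mathrm{div})$ and applications.
{\em Math. Comp.}, 66:957--984, 1997.

\bibitem{AW} D.~N. Arnold and R.~Winther.
Mixed finite elements for elasticity.
{\em Numer. Math.}, 92:401--419, 2002.

\bibitem{BBF} D.~Boffi, F.~Brezzi, and M.~Fortin.
{\em Mixed finite element methods and applications}. Springer, Heidelberg, 2013.

\bibitem{deBoor} C.~de~Boor.
{\em A practical guide to splines}. Springer, New York, revised edition, 2001.

\bibitem{CGP} A.~Cartmell, J.~Gopalakrishnan, and W.~Pazner.
HX preconditioners for symmetric-matrix-valued problems in $H(\mathrm{div})$ with
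applications to planar elasticity. arXiv:2612.47767.

\bibitem{CHH} L.~Chen, J.~Hu, and X.~Huang.
Fast auxiliary space preconditioners for linear elasticity in mixed form.
{\em Math. Comp.}, 87:1601--1633, 2018.

\bibitem{CH} L.~Chen and X.~Huang.
Finite elements for div- and divdiv-conforming symmetric tensors in arbitrary
dimension. {\em SIAM J. Numer. Anal.}, 60:1932--1961, 2022.

\bibitem{DRS} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and K.~Schumacher.
A decomposition technique for John domains.
{\em Ann. Acad. Sci. Fenn. Math.}, 35:87--114, 2010.

\bibitem{EW} R.~E. Ewing and J.~Wang.
Analysis of the Schwarz algorithm for mixed finite elements methods.
{\em RAIRO Mod\'el. Math. Anal. Num\'er.}, 26:739--756, 1992.

\bibitem{GWX} S.~Gong, S.~Wu, and J.~Xu.
New hybridized mixed methods for linear elasticity and optimal multilevel solvers.
{\em Numer. Math.}, 141:569--604, 2019.

\bibitem{GWX16} L.~Grasedyck, L.~Wang, and J.~Xu.
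A nearly optimal multigrid method for general unstructured grids.
{\em Numer. Math.}, 134:637--666, 2016.

\bibitem{GR} L.~Greengard and V.~Rokhlin.
A fast algorithm for particle simulations.
{\em J. Comput. Phys.}, 73:325--348, 1987.

\bibitem{HX} R.~Hiptmair and J.~Xu.
Nodal auxiliary space preconditioning in $H(\mathrm{curl})$ and $H(\mathrm{div})$
spaces. {\em SIAM J. Numer. Anal.}, 45:2483--2509, 2007.

\bibitem{Hu} J.~Hu.
Finite element approximations of symmetric tensors on simplicial grids in
$\mathbb R^n$: the higher order case. {\em J. Comput. Math.}, 33:283--296, 2015.

\bibitem{HZ} J.~Hu and S.~Zhang.
A family of symmetric mixed finite elements for linear elasticity on tetrahedral
grids. {\em Sci. China Math.}, 58:297--307, 2015.

\bibitem{JK} D.~S. Jerison and C.~E. Kenig.
Boundary behavior of harmonic functions in non-tangentially accessible domains.
{\em Adv. Math.}, 46:80--147, 1982.

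\bibitem{LP} Y.-J. Lee and J.~Park.
Discrete kernels in mixed finite elements for elasticity and Stokes flow:
stability, locking, and multigrid convergence. arXiv:2612.32649.

\bibitem{Lem} P.~G. Lemari\'e-Rieusset.
Analyses multi-r\'esolutions non orthogonales, commutation entre projecteurs et
d\'erivation et ondelettes vecteurs \`a divergence nulle.
{\em Rev. Mat. Iberoamericana}, 8:221--237, 1992.

\bibitem{MW} K.-A. Mardal and R.~Winther.
Preconditioning discretizations of systems of partial differential equations.
{\em Numer. Linear Algebra Appl.}, 18:1--40, 2011.

\bibitem{MC} Y.~Meyer and R.~Coifman.
{\em Wavelets: Calder\'on--Zygmund and multilinear operators}.
Cambridge University Press, 1997.

\bibitem{Nep} S.~V. Nepomnyaschikh.
Mesh theorems on traces, normalizations of function traces and their inversion.
{\em Soviet J. Numer. Anal. Math. Modelling}, 6:223--242, 1991.

\bibitem{PRVW} J.~Pape\v z, U.~R\"ude, M.~Vohral\'ik, and B.~Wohlmuth.
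Sharp algebraic and total a posteriori error bounds for $h$ and $p$ finite elements
via a multilevel approach. Recovering mass balance in any situation.
{\em Comput. Methods Appl. Mech. Engrg.}, 371:113243, 2020.

\bibitem{PW} J.~E. Pasciak and Y.~Wang.
A multigrid preconditioner for the mixed formulation of linear plane elasticity.
{\em SIAM J. Numer. Anal.}, 44:478--493, 2006.

\bibitem{Smith} K.~T. Smith.
Formulas to represent functions by their derivatives.
{\em Math. Ann.}, 188:53--77, 1970.

\bibitem{Wang} Y.~Wang.
Overlapping Schwarz preconditioner for the mixed formulation of plane elasticity.
{\em Appl. Numer. Math.}, 54:292--309, 2005.

\bibitem{Xu} J.~Xu.
The auxiliary space method and optimal multigrid preconditioning techniques for
unstructured grids. {\em Computing}, 56:215--235, 1996.

\end{thebibliography}
\end{document}
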